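# Steric and dipolar contributions to the orientational order of plastic crystalline and liquid $CBr_2Cl_2$: exact contact distances and many-body bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffraction and simulation indicate that shape matters more than the dipole moment for the mutual orientation of $CBr_2Cl_2$ molecules. We prove quantitative versions of this statement for rigid molecular models, in any phase. For regular tetrahedra of hard atoms, the closest approach is found in closed form for four of Rey's six orientational classes, and bracketed for the other two. For $CBr_2Cl_2$ with unequal halogens, all six distances are located to about 0.1 Å or better, and every pair closer than 4.42 Å is face-to-face. Excluded volume thus enhances that class by a factor of 32.5, whereas dipoles alone change no class probability by more than 0.011% of its value. If the remaining forces do not distinguish Br from Cl, the dipole affects the tetrahedral orientations at given centres only in eighth order, however strong those forces are. In that model the parallel, antiparallel and perpendicular dipole arrangements reported at contact follow from packing and persist at zero dipole moment.

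## 1. Introduction

The halomethanes $CBr_nCl_{4-n}$ have similar shapes but different symmetries, which makes them a natural family for separating packing from electrostatics. Pothoczki et al. [1] compared plastic and liquid $CBr_2Cl_2$ by neutron diffraction and Reverse Monte Carlo (RMC) modelling. Using the classification of Rey [2], they found face-to-face pairs to prevail below about 4.5 Å in both phases. They concluded that the steric effect outweighs that of the small dipole moment, without giving a measure of either.

Other work supports this picture. Rey [3] identified an orientational order common to tetrahedral liquids, and the liquid and plastic phases are closely similar in $CBrCl_3$ [4] and $CBr_4$ [5]. Caballero et al. [4] remarked that, for geometrical reasons, only face-to-face pairs should fit at the shortest distances. Temleitner [6] explained the sequence of classes by the distances of faces, edges and corners from the molecular centre. Hénot [7] has recently shown by simulation that molecular shape controls dipolar correlations in model polar liquids. As far as we know, these studies neither derive the distances at which the classes become possible nor bound the many-body effect of the dipoles.

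Here we address both questions. The work is analytical, and all new numbers are evaluations of the formulae given below.

## 2. Model details

Molecules are rigid, with tetrahedral bond angles. We take C–Cl = 1.77 Å and C–Br = 1.93 Å, which satisfies the intramolecular constraints of [1]. Hard atoms have the Bondi radii [8]: 1.70 Å (C), 1.75 Å (Cl) and 1.85 Å (Br).

We first treat four equal ligands of diameter $\sigma$, with the bond length as the unit, and assume
$$\sqrt3\le\sigma\le2 .$$
This covers $CCl_4$ (1.977) and $CBr_4$ (1.917). Molecule A has ligands at $\mathbf a_i$, and molecule B has ligands at $R\mathbf n-\mathbf b_j$. Here $\mathbf n$ is a unit vector, and $\{\mathbf a_i\}$, $\{\mathbf b_j\}$ are regular tetrahedra of unit vectors. A pair is *allowed* if all $d_{ij}=|R\mathbf n-\mathbf a_i-\mathbf b_j|$ are at least $\sigma$.

The heights $z_i=\mathbf a_i\cdot\mathbf n$ and $w_j=\mathbf b_j\cdot\mathbf n$ are numbered in decreasing order. They obey
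$$\sum z_i=0,\qquad \sum z_i^2=\tfrac43, \tag{1}$$
and likewise for $w_j$. Rey's class $m{:}m'$ gives the numbers of positive heights in the two molecules: 1 for a corner, 2 for an edge and 3 for a face. We write $R_{m:m'}$ for the infimum of $R$ over allowed pairs in that class.

For the dipolar problem we take $N$ molecules with non-periodic boundaries. The *frame* of a molecule is its set of bond directions, without the halogen labels. The six ways of placing two bromines on a frame correspond to the six dipole directions $\mathbf u_i=\pm\mathbf e_i^1,\pm\mathbf e_i^2,\pm\mathbf e_i^3$ along its perpendicular twofold axes. In Gaussian units the energy is
$$E=E_0-\tfrac12k_BT\,u^{\mathsf T}Ju,\qquad J_{ij}=\lambda\,\frac{3\hat{\mathbf r}_{ij}\hat{\mathbf r}_{ij}^{\mathsf T}-1}{r_{ij}^3},\qquad J_{ii}=0,\qquad \lambda=\frac{\mu^2}{k_BT}.$$
The term $E_0$ contains all other interactions and keeps the centres at least a distance $d$ apart. In the *equal-size model*, $E_0$ depends arbitrarily on the centres and frames, but not on the labels.

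With $\mu=0.2$ D and $T=270$ K [1], $\lambda=1.073$ Å$^3$. We define
$$\kappa=\frac{8\lambda}{d^3},\qquad v=\frac1{2-3\kappa},\qquad S_i=\sum_{j\ne i}r_{ij}^{-6},$$
and assume $\kappa\le1/3$. Section 5.1 justifies $d=4.25$ Å, for which $\kappa=0.112$ and $v=0.601$.

## 3. Details of the analysis

### 3.1 Two ligands next to a molecule

Put $c=1/\sqrt3=\cos\omega$ and $\ell=\sqrt{2/3}=\sin\omega$, so that $\omega=54.74^\circ$. An edge of the tetrahedron has length $2\ell$. Its *face axes* $-\mathbf b_k$ make angles $2\omega$ with one another.

Let a vector $\mathbf P$ make an angle $\theta$ with a face axis. The three ligands of that face are $120^\circ$ apart in azimuth, so among them
$$\max_j\mathbf b_j\cdot\mathbf P\ge c|\mathbf P|\cos(\omega-\theta),\qquad \min_j\mathbf b_j\cdot\mathbf P\le c|\mathbf P|\cos(\omega+\theta). \tag{2}$$
Let $\bar\theta$ be the smaller of $\omega$ and the angle to the nearest face axis. Then, over all four ligands,
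$$\max_j\mathbf b_j\cdot\mathbf P\ge c|\mathbf P|\cos(\omega-\bar\theta). \tag{3}$$
Indeed, if the nearest axis is farther away than $\omega$, all four projections exceed $-c|\mathbf P|$, and (1) forces one of them to be at least $c|\mathbf P|$.

Define
$$D=\tfrac13+\sqrt{\sigma^2-\tfrac89},\qquad \Lambda=\frac89\,\frac{D\left(\sqrt{3\sigma^2-4}-1\right)+1}{\sigma^2-2/3}.$$
In our range $1.786<D<2.098$. In particular $D\sin(\omega/2)>\ell$.

**Lemma 1.** *Let $\mathbf P_1,\mathbf P_2$ be a distance $2\ell$ apart, and at least $\sigma$ from every $\mathbf b_j$. Then*
$$|\mathbf P_i|\ge D,\qquad |\mathbf P_1|^2+|\mathbf P_2|^2\ge2D^2+\Lambda .$$
*Moreover, $1.22<\Lambda<1.89$.*

*Proof.* Map each $\mathbf P$ to the point $P'$ of a plane with radius $s=|\mathbf P|$ and polar angle $\omega-\bar\theta$. By (3), $P'$ lies on or outside the circle $\Gamma$ with centre $(c,0)$ and radius $\varrho=\sqrt{\sigma^2-2/3}$.

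The origin $O$ is inside $\Gamma$. As the polar angle goes from 0 to $\omega$, the distance of $\Gamma$ from $O$ decreases, ending at the point $H=D(c,\ell)$. Hence $s\ge D$.

Seen from the centre of $\Gamma$, the point $H$ is at the acute angle $\tau_0$ with $\tan\tau_0=\sqrt2D/(D-1)$. Move from $H$ towards the horizontal axis through a central angle $\tau$. The chord is $k=2\varrho\sin(\tau/2)$, and the squared distance from $O$ increases by
$$2ck\sin(\tau_0-\tau/2). \tag{4}$$
On reaching the axis the chord is at least $2D\sin(\omega/2)>2\ell$. The value $k=2\ell$ is therefore attained, and there (4) equals
$$4c\ell\sin\!\big(\tau_0-\arcsin(\ell/\varrho)\big)=\Lambda .$$
For shorter chords, (4) is at least $\Lambda k/2\ell$.

If $s^2<D^2+\Lambda$, take the point of this arc with radius $s$. The polar angle of $P'$ lies between that of this point and $\omega$, so $P'$ is no farther from $H$. In all cases, then,
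$$s^2-D^2\ge\Lambda\min\left(1,\ |P'-H|/2\ell\right). \tag{5}$$

The angle $\eta$ between $\mathbf P_1$ and $\mathbf P_2$ satisfies $\sin(\eta/2)\le\ell/D$, so $\eta<\omega$. Their angles to their nearest face axes add up to at least $\eta$ if the axes coincide, and to at least $2\omega-\eta>\eta$ otherwise. Thus $\bar\theta_1+\bar\theta_2\ge\eta$.

After reflection in the line $OH$, the point $P_2'$ is therefore at least $2\ell$ from $P_1'$. The triangle inequality gives $|P_1'-H|+|P_2'-H|\ge2\ell$. Adding (5) for the two points proves the second inequality.

Finally, $\Lambda\le4c\ell<1.89$, and
$$\frac{d}{dD}\big[\tau_0-\arcsin(\ell/\varrho)\big]=\frac{\ell}{\varrho^2}\left[\sqrt{\frac{\sigma^2-8/9}{\sigma^2-4/3}}-c\right]>0 .$$
So $\Lambda$ is smallest at $\sigma=\sqrt3$, where it equals 1.222. ∎

We apply the lemma to $\mathbf P_i=R\mathbf n-\mathbf a_i$, for which $|\mathbf P_i|^2=R^2+1-2Rz_i$. Every allowed pair obeys
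$$z_1\le\zeta_1,\qquad z_1+z_2\le\zeta_1+\zeta_2,\qquad \zeta_1=\frac{R^2+1-D^2}{2R},\qquad \zeta_2=\zeta_1-\frac{\Lambda}{2R}. \tag{6}$$

Let $q(z)=z_1^2+z_1z_2+z_2^2$. This is a convex function of the two variables $z_1$ and $z_1+z_2$. Its partial derivatives at the actual heights, $z_1-z_2$ and $z_1+2z_2$, are non-negative because $z_1\ge z_2\ge-z_1/3$. Equations (1) and (6) now give
$$\tfrac23+z_3z_4=q(z)\le q(\zeta). \tag{7}$$
Both (6) and (7) also hold for B, and both remain true if $\Lambda$ is replaced by 1.22.

### 3.2 Fluctuations of the dipoles

The $r^{-3}$ coupling is not absolutely summable. We control it by Onsager's smearing argument [9].

**Lemma 2.** *The eigenvalues of $J$ lie in $[-2\kappa,\kappa]$.*

*Proof.* Spread arbitrary dipoles $\mathbf p_i$ uniformly over disjoint balls of radius $a=d/2$. Their mutual energies are unchanged, so the total field energy is $|p|^2/2a^3-p^{\mathsf T}Jp/2\lambda$. This energy is also $2\pi$ times the squared $L^2$ norm of the longitudinal part of the polarization. It therefore lies between 0 and $3|p|^2/2a^3$. ∎

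The next step combines a Gaussian transformation with a variance inequality. The method goes back to Brascamp and Lieb, and the spectral shift is used as in Bauerschmidt and Bodineau [10]. We need the following case of the Brascamp–Lieb inequality [11]: under a density proportional to $e^{-V}$ with $\operatorname{Hess}V\ge m>0$, one has $\operatorname{Var}f\le m^{-1}\langle|\nabla f|^2\rangle$.

**Lemma 3.** *Fix the centres and frames, and weight the labels by $\exp(\frac12u^{\mathsf T}Ju)$. Then, for every $t\in\mathbb R^{3N}$,*
$$1\le\langle e^{t\cdot u}\rangle\le e^{v|t|^2/2}. \tag{8}$$
*The same holds after any molecules are removed.*

*Proof.* First take one six-state dipole with weight $e^{\mathbf h\cdot\mathbf u}$. In its own axes put $C_a=\cosh h_a$ and $W=\sum C_a$. For a unit vector $\mathbf y$,
$$W^2\operatorname{Var}(\mathbf y\cdot\mathbf u)=1+\sum_{a<b}\left[C_aC_b(y_a^2+y_b^2)-2y_ay_b\sinh h_a\sinh h_b\right].$$
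Since $|\sinh h_a\sinh h_b|\le C_aC_b-1$, this is at most $\sum_a2C_a(W-C_a)y_a^2\le W^2/2$. The covariance is thus at most $1/2$ in every field.

Now put $B=(J+2\kappa)^{1/2}$. Replacing $J$ by $B^2$ does not alter the distribution, because $|u|^2=N$. By Lemma 2, $\|B\|^2\le3\kappa$. Include the weight $e^{t\cdot u}$, and write $e^{|Bu|^2/2}$ as the average of $e^{u\cdot B\xi}$ over a standard Gaussian vector $\xi$.

Given $\xi$, the dipoles are independent, with covariance $K\le1/2$. The negative logarithm of the marginal density of $\xi$ has Hessian $1-BKB\ge1-3\kappa/2$. For a unit vector $y$, the conditional mean of $y\cdot u$ has gradient $BKy$. Consequently
$$\operatorname{Var}(y\cdot u)\le\frac12+\frac{3\kappa/4}{1-3\kappa/2}=v .$$
The Hessian of $\ln\langle e^{t\cdot u}\rangle$ therefore lies between 0 and $v$. The function vanishes at $t=0$, and so does its gradient, by the symmetry $u\to-u$. ∎

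## 4. Results for regular tetrahedra

**Theorem 1.** *For $\sqrt3\le\sigma\le2$,*
$$R_{3:3}=\tfrac23+\sqrt{\sigma^2-\tfrac89},\qquad R_{1:3}=\ell+\sqrt{D^2-\tfrac13},$$
$$R_{1:2}=\ell+\tfrac{\sqrt2}{3}+\sqrt{\sigma^2-\tfrac{10+2\sqrt3}{9}},\qquad R_{1:1}=2\ell+\sqrt{\sigma^2-\tfrac43}.$$
*Both $R_{2:3}$ and $R_{2:2}$ lie in $[R_-,R_+]$, where, with $p=D^2-1+\Lambda/2$,*
$$R_-^2=p+\tfrac49+\sqrt{\tfrac{8p}{9}+\tfrac{16}{81}-\tfrac{\Lambda^2}{12}},$$
$$R_+=\max\left\{\tfrac{2\sqrt6}{7}+\sqrt{\sigma^2-0.5878},\ \ \tfrac{5\sqrt6}{21}+\sqrt{\sigma^2-0.1783}\right\}.$$
*One has $R_->R_{3:3}$, and every allowed pair with $R<R_-$ is 3:3. The only allowed pair at $R_{3:3}$ is the coaxial staggered one, in which each molecule is the inversion image of the other.*

*Proof.* Write $z_1=\cos\vartheta$, and let $\varphi$ be the angle between $\mathbf P_1$ and $\mathbf n$. Then $|\mathbf P_1|\cos\varphi=R-\cos\vartheta$ and $|\mathbf P_1|\sin\varphi=\sin\vartheta$. Also,
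$$\min_jd_{1j}^2=R^2+2-2\Phi,\qquad \Phi=Rz_1+\max_j\mathbf b_j\cdot\mathbf P_1. \tag{9}$$

**(1) Pairs other than 3:3.** One molecule, say A, has $z_3\le0$. Then (7) gives $q(\zeta)\ge2/3$, that is,
$$(R^2-p)^2+\Lambda^2/12\ge8R^2/9 .$$
This fails at $R^2=p$, while (6) requires $R^2>p$. So $R^2$ is at least the larger root, which is $R_-^2$. The bounds on $D$ and $\Lambda$ give $R_-^2>D^2+0.86D>(D+1/3)^2$.

**(2) The closest approach.** Put $R_0=D+1/3$, so that $2.119<R_0<2.431$. The staggered pair $\mathbf b_j=\mathbf a_j$, $\mathbf n=-\mathbf a_4$ is allowed at $R_0$. Its six distances with $i\ne j$ and $i,j\le3$ equal $\sigma$, and the others are larger.

For an allowed pair with $R\le R_0$, (6) gives $z_1,w_1<0.55$ and $R^2>D^2-1$. Hence $R>z_i+w_j$, and increasing $R$ strictly increases every $d_{ij}$. It is enough to show that the staggered pair, which has contacts, is the only allowed pair at $R=R_0$.

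Set $R=R_0$. Let $\alpha$ and $\beta$ be the angles between $\mathbf n$ and the face axes $-\mathbf a_4$ and $-\mathbf b_4$. We may assume $\alpha\ge\beta$. With 1.22 in place of $\Lambda$,
$$\zeta_1=\frac13+\frac{4}{9R},\qquad \zeta_2=\zeta_1-\frac{0.61}{R},\qquad q(\zeta)\le\frac13+\frac{0.351}{R}.$$
Now $z_4=-\cos\alpha$, and (2) gives $z_3\le(\cos\alpha-\sqrt2\sin\alpha)/3$. Thus (7) implies $\tan\alpha<1/\sqrt2$ and
$$R\sin\alpha\,(\sin\alpha+\sqrt2\cos\alpha)\le1.053 .$$
If $\sin\alpha\le1/4$, then $R\sin\alpha<0.61$. Otherwise the bracket exceeds 1.619. In both cases
$$R\sin\alpha\le0.651,\qquad \alpha<0.314\ \text{rad}. \tag{10}$$

Since $\sin\varphi\le1/R$, we have $\varphi<30^\circ$. The angle between $\mathbf P_1$ and $-\mathbf b_4$ lies between $\varphi-\alpha$ and $\varphi+\alpha<\omega$. By (2),
$$\Phi\ge R\cos\vartheta+c|\mathbf P_1|\cos(\omega+\alpha-\varphi)=R\cos\vartheta+cR\cos(\omega+\alpha)-c\cos(\vartheta+\omega+\alpha).$$

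Also by (2), $\vartheta\le\vartheta_1$, where $\cos\vartheta_1=c\cos(\omega-\alpha)$. The last expression decreases between $\vartheta$ and $\vartheta_1$, since the sine exceeds 0.8 there. We may therefore replace $\vartheta$ by $\vartheta_1$. At $\alpha=0$ we have $\vartheta_1=\pi-2\omega$, and
$$\left(\frac{d\vartheta_1}{d\alpha}\right)^2=\frac{\sin^2(\omega-\alpha)}{2+\sin^2(\omega-\alpha)}\le\frac14 .$$
Hence $\pi-\omega+\alpha/2\le\vartheta_1+\omega+\alpha<\pi$, and
$$\Phi\ge\tfrac23R\cos\alpha+c\cos(\omega-\alpha/2).$$
With $t=\alpha/2$ this reads
$$\Phi-\frac{2R+1}{3}\ge\tan t\left[\frac{\cos t}{3}\left(\sqrt2-\tan\frac t2\right)-\frac23R\sin\alpha\right].$$

By (10) the square bracket exceeds $0.439-0.434>0$. However, $\sigma^2=R^2-4R/3+4/3$, so (9) requires $\Phi\le(2R+1)/3$. It follows that $\alpha=\beta=0$. For two coaxial faces at $R_0$, any azimuthal offset below $60^\circ$ causes an overlap. The pair is therefore staggered.

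**(3) Lower bounds for corners.** Let A present a corner. Its other heights are non-positive and sum to $-z_1$. Equation (1) gives $z_1\ge\ell$, and so $\sin\vartheta\le c$. The inequality $\zeta_1\ge\ell$ is the asserted bound for 1:3. In particular, $R>2.5$ in every class with a corner.

If B also presents a corner, then $d_{11}^2\le(R-2\ell)^2+(2c)^2$. This gives the bound for 1:1.

If B presents an edge, $\mathbf n$ is at least $\gamma=\arcsin(1/3)$ from each of its face axes, since otherwise three heights would be positive. Thus $\bar\theta\ge\gamma-\varphi$ for $\mathbf P_1$. Using $\cos(\omega-\gamma)=\ell$ in (3),
$$\Phi\ge(R-c\ell)\cos\vartheta+c\ell R-\tfrac13\sin\vartheta\ge(R-c\ell)\ell+c\ell R-\tfrac c3 .$$
By (9), $\sigma^2\le(R-\ell-\sqrt2/3)^2+(10+2\sqrt3)/9$. This gives the bound for 1:2.

**(4) Corner arrangements attaining the bounds.** Take $\mathbf n=(0,0,1)$. Some arrangements below lie on class boundaries. An arbitrarily small increase of $R$ makes all distance inequalities strict, after which a small tilt enters the required class.

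For A take
$$\mathbf a_1=(c,0,\ell),\qquad \mathbf a_{2,3}=(-c,\pm\ell,0),\qquad \mathbf a_4=(c,0,-\ell).$$

For 1:1, take $\mathbf b_j=\mathbf a_j$. Then $d_{11}=\sigma$, and every other distance is at least $R_{1:1}-\ell>\sigma$.

For 1:2, take $\mathbf b_{1,2}=(\frac13,\pm\ell,\frac{\sqrt2}3)$, $\mathbf b_3=(-1,0,0)$ and $\mathbf b_4=(\frac13,0,-\frac{2\sqrt2}3)$. Then $d_{11}=d_{12}=\sigma$, and
$$d_{13}^2-\sigma^2>0.942\sqrt{\sigma^2-1.497}-1.096>0 .$$
All other distances are at least $R_{1:2}-\sqrt2/3>\sigma$.

For 1:3, point a face axis of B along $\mathbf P_1$, whose length is $D$. Ligand 1 of A then touches three ligands of B. Since $\sin\varphi=c/D<1/3$, B presents a face, and $w_1\le\sin2\gamma<0.63$. The distances involving the other ligands of A exceed $R_{1:3}-0.63>\sigma$.

**(5) Edge arrangements.** Take
$$21\mathbf a_1=(7,-11\sqrt2,5\sqrt6),\qquad 21\mathbf a_2=(7,13\sqrt2,3\sqrt6),$$
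$$21\mathbf a_3=(-21,0,0),\qquad 21\mathbf a_4=(7,-2\sqrt2,-8\sqrt6).$$
Obtain $\mathbf b_j$ from $\mathbf a_j$ by $(x,y,z)\mapsto(-y,-x,z)$. Since $z_3=w_3=0$, this arrangement borders both 2:3 and 2:2.

Let $L_{ij}$ be the separation perpendicular to $\mathbf n$. It suffices that $R\ge z_i+w_j+\sqrt{\sigma^2-L_{ij}^2}$ for the following pairs, where $L_{ij}^2$ is rounded down.

| $(i,j)$ | (1,1) | (1,2), (2,1) | (2,2) | (1,3), (3,1) |
|---|---|---|---|---|
| $21(z_i+w_j)/\sqrt6$ | 10 | 8 | 6 | 5 |
| $L_{ij}^2$ | 2.3074 | 1.4476 | 0.5878 | 0.1783 |

The last two columns define $R_+$. At $\sigma=2$ the first two require 2.468 and 2.531, less than the 2.547 of the third, and they fall faster as $\sigma$ decreases. All unlisted distances exceed $R_+-0.35>\sigma$. ∎

## 5. Real-space analyses of $CBr_2Cl_2$

### 5.1 Closest approach distances

For equal ligands the carbon spheres impose no further restriction, because $|\mathbf P_i|\ge D$ and $R\ge R_{3:3}$. We now turn to unequal ligands, with lengths in Å.

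Every $CBr_nCl_{4-n}$ molecule contains the $CCl_4$ molecule with the same frame. To see this, let $\mathbf x$ lie in the chlorine sphere on the bond direction $\mathbf a$, and put $\xi=\mathbf x\cdot\mathbf a$. Then $|\mathbf x|^2\le3.54\xi-0.0704$. If $\xi\le0.725$, the point is in the carbon sphere. Otherwise
$$|\mathbf x-1.93\mathbf a|^2\le3.6545-0.32\xi\le1.85^2,$$
and it is in the bromine sphere. The lower bounds for $CCl_4$ therefore hold for the whole series.

Upper bounds for $CBr_2Cl_2$ come from explicit pairs.

In the 1:1, 1:2 and edge arrangements above, put chlorine on every ligand of positive height. Only the Cl–Br pairs (1,3) and (3,1) need a new check. Every other atom pair involving bromine is more than 3.9 Å apart along $\mathbf n$.

- The 1:1 arrangement stays allowed, since these pairs are 4.28 Å apart along $\mathbf n$.
- The 1:2 arrangement has $d_{13}=3.70$ Å and $d_{31}>4.1$ Å. It stays allowed, and it also borders 1:3.
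- The edge arrangement is allowed at $R=4.53$ Å, where $d_{13}^2=d_{31}^2=12.965>3.6^2$.

For 3:3, put chlorines at $(-0.8344,\pm1.4452,0.59)$ and bromines at $(1.8196,0,0.6433)$ and $(0,0,-1.93)$. Centre an inverted copy at $(-0.145,0,4.332)$. The shortest Br–Cl and Cl–Cl distances are 3.601 and 3.501 Å. All Br–Br and carbon–halogen distances between the molecules exceed 4 Å.

**Table 1.** Distance (Å) at which each class becomes possible. Single entries are rounded exact values, and intervals are proved bounds.

| Class | $CCl_4$ | $CBr_2Cl_2$ | $CBr_4$ |
|---|---|---|---|
| 3:3 | 4.257 | 4.256–4.335 | 4.508 |
| 2:3 and 2:2 | 4.429–4.465 | 4.429–4.530 | 4.691–4.742 |
| 1:3 | 4.966 | 4.966–5.030 | 5.277 |
| 1:2 | 5.030 | 5.030 | 5.335 |
| 1:1 | 5.732 | 5.732 | 6.105 |

The exclusions hold in every configuration, whatever the phase, temperature or dipole moment. In $CBr_2Cl_2$ the purely face-to-face range ends between 4.42 and 4.53 Å, close to the 4.5 Å quoted in [1]. The random probability of 3:3 is 0.03079 [2,6], so within this range the normalized intensity is 32.5. The value reported in [1] is above 25. These comparisons are only indicative, since the RMC molecules were flexible and had smaller cutoffs.

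The thresholds differ from those suggested by ideal arrangements. In $CCl_4$, coaxial crossed edges touch at $1.77\,(2c+\sqrt{\sigma^2-4/3})=4.89$ Å, more than 0.4 Å beyond the true onset of 2:2. The 2:3 and 2:2 classes open within 0.04 Å of each other. The 1:3 class opens half an ångström later, although it has as many ligands between the centres as 2:2.

### 5.2 Orientational correlations

Let $P_\mu$ and $P_0$ denote equilibrium probabilities with and without the dipolar energy.

**Theorem 2.** *In the equal-size model, fix all centres and the frames outside a set $I$ of molecules. For every event $\mathcal A$ concerning the frames in $I$,*
$$e^{-\varepsilon}P_0(\mathcal A)\le P_\mu(\mathcal A)\le e^{\varepsilon}P_0(\mathcal A),\qquad \varepsilon=\sum_{i\in I}\varepsilon_i,\qquad \varepsilon_i=\tfrac73v^2\lambda^4S_i^2 .$$
*The set $I$ may be the whole sample. The order $\lambda^4\propto\mu^8$ cannot be improved.*

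*Proof.* Summing over labels multiplies the non-polar Boltzmann weight by $Z$, the uniform average of $\exp(\frac12u^{\mathsf T}Ju)$.

Let a prime refer to the system without molecule $i$. Put $\mathbf h=\sum_jJ_{ij}\mathbf u_j$, $X_a=\mathbf h\cdot\mathbf e_i^a$ and $g(x)=\cosh x-1-x^2/2\ge0$. Then
$$\frac Z{Z'}=\frac13\sum_a\langle\cosh X_a\rangle'=1+\frac16\langle|\mathbf h|^2\rangle'+\frac13\sum_a\langle g(X_a)\rangle'. \tag{11}$$
Only the last term depends on frame $i$.

By Lemma 3, $\langle\cosh tX_a\rangle'\le e^{t^2s_a^2/2}$, where $s_a^2=v\,\mathbf e_i^a\cdot M\mathbf e_i^a$ and $M=\sum_jJ_{ij}^2$. Lemma 2 gives $s_a^2\le4\kappa^2v<3$. For $t\ge1$, the power series shows that $g(x)\le t^{-4}(\cosh tx-1)$. Choosing $t^2=3/s_a^2$ gives
$$\langle g(X_a)\rangle'\le\tfrac19(e^{3/2}-1)s_a^4 .$$

The eigenvalues of $J_{ij}^2$ are $\lambda^2r_{ij}^{-6}(4,1,1)$. In terms of the Frobenius norm,
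$$\sum_as_a^4\le v^2\|M\|_F^2\le18v^2\lambda^4S_i^2 .$$
Since $\frac23(e^{3/2}-1)<\frac73$, the last term of (11) lies in $[0,\varepsilon_i]$.

Rotating frame $i$ therefore changes $\ln Z$ by at most $\varepsilon_i$. Rotating the frames in $I$ one at a time changes it by at most $\varepsilon$. Normalization gives the stated bounds.

For two molecules, $Z=\frac19\sum_{a,b}\cosh(\mathbf e_1^a\cdot J_{12}\mathbf e_2^b)$. Take parallel frames with a twofold axis along the centre line. The quartic term is $18\lambda^4/(216r^{12})$, and after a $45^\circ$ twist it is $17\lambda^4/(216r^{12})$. The order is thus attained. ∎

At most $(2r/d+1)^3-1$ other centres lie within a distance $r$ of a given one. Integration by parts gives $S_i\le41.2\,d^{-6}$. For $d=4.25$ Å, every arrangement of centres therefore has
$$\varepsilon_i<5.5\times10^{-5}.$$

*Dipoles alone.* Suppose that $E_0$ is independent of orientations. Apply the theorem with $I$ a pair, and average over the remaining variables. At every distance, each class probability is within 0.011% of its random value, for any $N$ and any positional structure. Excluded volume, by comparison, multiplies one class probability by 32.5 and reduces the other five to zero.

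*Dipoles added to steric forces.* Now let $I$ comprise 6912 molecules, the size of the model in [1]. For centres on the fcc sites, with lattice constant 8.692 Å, the standard lattice sum gives $S_i\le14.46/(6.146\ \text{Å})^6\approx2.68\times10^{-4}$ Å$^{-6}$. For any disordered arrangement whose root-mean-square $S_i$ is at most twice this value, $\varepsilon<2.3\times10^{-3}$. The dipoles then change the joint distribution of all 6912 frames by less than a quarter of a percent, however strong or cooperative $E_0$ is.

When Br and Cl differ in size, the cancellation in (11) is lost. A weaker, local bound remains.

**Proposition.** *For arbitrary $E_0$, take any configuration and put $\mathbf h_k=(Ju)_k$. Let only the orientations of molecules $i$ and $j$ vary. Switching off all dipoles changes the probability of any event by at most*
$$\tfrac12\left(|\mathbf h_i|+|\mathbf h_j|\right)+3\lambda/r_{ij}^3 .$$
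*The root mean square of $|\mathbf h_k|$ over the sample is at most $2\kappa$.*

*Proof.* The field at $i$ from the frozen molecules is at most $|\mathbf h_i|+2\lambda/r_{ij}^3$, and likewise at $j$. The dipolar exponent $f$ therefore has a range of at most $2(|\mathbf h_i|+|\mathbf h_j|)+12\lambda/r_{ij}^3$. Under the weights $e^{tf}$, $0\le t\le1$, the derivative of a probability is the covariance of its indicator with $f$. This is at most a quarter of the range. The last statement follows from Lemma 2. ∎

Here $2\kappa=0.074$ on the lattice sites and 0.224 for $d=4.25$ Å. These values allow for arbitrarily ordered dipoles.

### 5.3 Dipole-dipole correlations

**Theorem 3.** *In the equal-size model, given all centres and frames, each of the 36 labellings of a pair has probability between $e^{-\delta}/36$ and $e^{\delta}/36$, where*
$$\delta=2\lambda/r_{ij}^3+4v\lambda^2(S_i+S_j).$$
*Suppose also that the ligands are hard, as in Theorem 1. As $R\downarrow R_{3:3}$, the cosine between the two dipoles concentrates on $-1$, $0$ and $+1$. The weights are $1/6$, $2/3$ and $1/6$, to within factors $e^{\pm\delta}$, with $\delta$ taken at its maximum over the centres.*

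*Proof.* Summing over the other labels gives the pair a weight $e^{\mathbf u_i\cdot J_{ij}\mathbf u_j}G$. Here $G$ is the average (8) for the remaining molecules, with $\mathbf t_k=J_{ki}\mathbf u_i+J_{kj}\mathbf u_j$. Hence $1\le G\le e^\eta$, where
$$\eta=4v\lambda^2\left(S_i+S_j-2r_{ij}^{-6}\right).$$
Put $y=2\lambda/r_{ij}^3$. Each weight lies between $e^{-y}$ and $e^{y+\eta}$. Their mean lies between 1 and $e^\eta\cosh y\le e^{\eta+y^2/2}$. Since $v\ge1/2$, we have $y+y^2/2+\eta\le\delta$, which proves the first statement.

By compactness and the uniqueness in Theorem 1, allowed pairs approach the staggered arrangement uniformly as $R\downarrow R_{3:3}$. In that arrangement the frames are related by inversion, so their twofold axes are parallel. Of the 36 labellings, 6 have parallel dipoles, 6 antiparallel and 24 perpendicular. ∎

For $CBr_2Cl_2$, $\delta<0.067$ for all arrangements of centres. At $\mu=0$ the three weights are exact.

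The maps of [1] show spots at just these three cosines, confined to the shortest distances. They were discussed there as weak, short-ranged effects of the dipole moment. Theorem 3 shows that packing produces such spots without any dipolar energy, so they are not in themselves evidence of dipolar forces.

The theorem also fixes the shares of all 28 Br/Cl subgroups within their classes, at every distance, to a relative accuracy of 7%. Caballero et al. [4] did the corresponding counting for $CBrCl_3$ at infinite separation, and observed that it holds approximately at finite distances.

For $CBr_2Cl_2$, counting gives Br,Cl–Br,Cl a share of $4/9$ of the 2:2 class, and Br,Br,Cl–Cl,Cl,Br a share of $1/2$ of the 3:3 class. These are the leading subgroups found for the plastic phase in [1]. The ratio of Br,Br,Cl–Cl,Cl,Br to Cl,Cl,Br–Cl,Cl,Br is at least $2e^{-2\delta}>1.74$. Their near equality in the liquid [1], if significant, therefore requires non-dipolar forces that distinguish Br from Cl.

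## 6. Conclusions

Excluded volume determines where each orientational class of $CBr_2Cl_2$ can first occur, and these distances are common to the liquid and the plastic crystal. Below 4.42 Å it leaves only face-to-face pairs. For equal ligands the closest pair is unique, and its geometry produces the three dipole angles seen in RMC models.

Dipoles alone change the class probabilities by about one part in $10^4$ at most. Added to arbitrary forces that treat Br and Cl alike, they act on the frames at given centres only in order $\mu^8$.

The results have limits. The 2:3 and 2:2 thresholds are bracketed rather than determined exactly, and all thresholds refer to rigid molecules with hard atoms. Theorems 2 and 3 assume equal sizes and do not bound the response of the centres to the dipoles. For unequal sizes we have proved Table 1 and the local dipolar bound, but no comparably small bound for the whole sample.
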